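# A short proof of the central limit theorem for distributional random forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Näf, Emmenegger, Bühlmann and Meinshausen state that a distributional random forest is asymptotically Gaussian in a reproducing kernel Hilbert space, and that half-sampling reproduces the limit. We give a short proof that uses no earlier result about forests. Honesty makes the Hájek projection of the noise part of a tree explicit, and the rest of the tree is bounded by the diameter of its leaf.

The published statement needs one correction. The Gaussian limit about the mean and the half-sampling theorem hold at every test point under the original hypotheses. Centring at the true embedding is valid at every continuity point of the covariate density, and at almost every point for any admissible density. At those points we allow a wider range of subsample sizes than before. A counterexample shows that the exceptional null set cannot be removed.

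## 1. Setting and results

### The model

We use the setting of [1]. Let $Z_i=(X_i,Y_i)$ be i.i.d. in $[0,1]^p\times\mathbb R^d$, let $P$ be the law of $X_i$, and fix a test point $x\in[0,1]^p$. Let $k$ be a bounded continuous kernel. Its reproducing kernel Hilbert space $\mathcal H$ is separable, and $\xi_i=k(Y_i,\cdot)$ is bounded in $\mathcal H$. For $h\in\mathcal H$ put
$$
\mu(u)=\mathbb E[\xi\mid X=u],\quad V(u)=\mathbb E[\|\xi-\mu(u)\|^2\mid X=u],\quad V_h(u)=\operatorname{Var}(\langle\xi,h\rangle\mid X=u).
$$
We assume:

- **(D1)** $P$ has a density $f$ with $0<f_-\le f\le f_+<\infty$.
- **(L)** The functions $\mu$, $V$ and each $V_h$ are Lipschitz, and $V(x)>0$.

Since $\xi$ is bounded, (L) follows from assumptions (D2)–(D4) and (D7) of [1], and their (D5) is automatic. Define a covariance operator $\Sigma$ of trace one by
$$\langle\Sigma h,h\rangle=V_h(x)/V(x).$$
The remaining assumption (D6) of [1] says exactly that this is positive for $h\ne0$. We do not otherwise need it.

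A tree is grown on $s$ observations, using auxiliary randomness $\omega$ independent of the data. The variable $\omega$ selects an *estimation half* $I$ of size $m=\lfloor s/2\rfloor$. The cube is then cut recursively into axis-parallel boxes. Write $N(R)=\#\{i\in I:X_i\in R\}$.

- **(F1) Honesty.** The cuts do not depend on $(Y_i)_{i\in I}$.
- **(F2) Random splits.** Given the directions of the earlier cuts on the path to $x$, the next cut is along each coordinate with probability at least $q=\pi/p$, where $\pi>0$ is a constant.
- **(F3) Symmetry.** The randomized output does not depend on the order of the observations.
- **(F4) Regularity.** Each child receives at least a fraction $\alpha\in(0,1/5]$ of its parent's estimation points. Each leaf has between $\kappa$ and $2\kappa-1$ of them, with $\kappa$ fixed.

Let $L$ be the leaf containing $x$, and put
$$
w_i=\frac{\mathbf 1\{i\in I,\ X_i\in L\}}{N(L)},\qquad T(Z_1,\dots,Z_s)=\mathbb E_\omega\sum_{i=1}^s w_i\xi_i .
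$$
The forest $\hat\mu_n$ is the average of $T$ over all $s$-subsets of $n$ observations, where $s=\lfloor n^\beta\rfloor$. In [1] it is also assumed that

- **(F5)** $\displaystyle\Big(1+q\,\frac{\log(1/(1-\alpha))}{\log(1/\alpha)}\Big)^{-1}<\beta<1.$

Write $\|W\|_2=(\mathbb E\|W\|^2)^{1/2}$. For a symmetric function $F$ of $Z_1,\dots,Z_s$, let $F_1(z)=\mathbb E[F\mid Z_1=z]-\mathbb EF$. As in [1], set
$$\sigma_n^2=\frac{s^2}{n}\|T_1\|_2^2 .$$

### Previous results

The main theorem of [1] (Theorem 6 there) asserts that, under these assumptions,
$$
\sigma_n^{-1}\big(\hat\mu_n-\mu(x)\big)\Rightarrow \mathcal N(0,\Sigma)\quad\text{in }\mathcal H. \tag{$*$}
$$
It extends the scalar theorem of Wager and Athey [3]. The proof imports a diameter bound, a nearest-neighbour variance bound and a Lyapunov estimate from [3], and a bias bound from [2]. It then truncates the tree, treats the two halves of the subsample separately, and identifies the covariance through a long cancellation among variance and covariance terms.

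Näf, Park and Susmann [4] repair one step of this argument and follow the same route for a causal variant. I know of no other proof of the Hilbert-space theorem. Related finite-dimensional results appear in [5, 6, 7].

### What is proved here

Call $x$ **regular** if $P(R)/|R|$ has a limit as $\operatorname{diam}R\to0$, where $R$ runs over the boxes in the cube that contain $x$ and have volume $|R|>0$. Every continuity point of $f$ is regular.

Almost every point is regular for any $f$ satisfying (D1). This is the strong differentiation theorem [8]: for bounded measurable $f$ and almost every $x$, the averages of $f$ over axis-parallel boxes containing $x$ tend to $f(x)$ as the diameters tend to zero. We use that theorem only for this remark.

Put
$$
\gamma=\frac{q\alpha\rho}{\log(1/\alpha)},\qquad \rho=\begin{cases}1&\text{if $x$ is regular},\\ f_-/f_+&\text{otherwise}.\end{cases}
$$
Throughout, $c$ and $C$ are positive constants independent of $n$, and $n$ is large.

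**Theorem 1.** *Assume (D1), (L), (F1)–(F4) and $0<\beta<1$.*

*(a) At every $x$, and for every $h\in\mathcal H$,*
$$
\frac{cs}{n\log^ps}\le\sigma_n^2\le\frac{Cs}{n},\qquad \frac{\mathbb E\langle T_1,h\rangle^2}{\|T_1\|_2^2}\to\langle\Sigma h,h\rangle ,
$$
*and*
$$
\frac{\hat\mu_n-\mathbb E\hat\mu_n}{\sigma_n}=\frac{s}{n\sigma_n}\sum_{i=1}^nT_1(Z_i)+o_{L^2}(1)\ \Rightarrow\ \mathcal N(0,\Sigma).
$$

*(b) If $\beta>1/(1+2\gamma)$, then $\|\mathbb E\hat\mu_n-\mu(x)\|=o(\sigma_n)$, so $(*)$ holds. In particular, (F5) implies $(*)$ at every regular point.*

For example, with $q=1/2$ and $\alpha=1/5$, the threshold for $\beta$ at regular points drops from about $0.94$ to about $0.89$.

Part (b) does not claim $(*)$ under (F5) at non-regular points, because that claim is false.

**Proposition 2.** *For every $\beta\in(0,1)$ there are a distribution satisfying (D1)–(D7) of [1] with the Gaussian kernel, a forest satisfying (F1)–(F4) with $p=2$, $q=1/2$, $\alpha=1/5$, and a point $x$, such that $\|\hat\mu_n-\mu(x)\|/\sigma_n\to\infty$ in probability.*

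The step of [1] that fails is the imported bias bound (Corollary 21 there). It uses, for every density in (D1), an exponent derived in [3] for the uniform density. If that bound is granted, Theorem 1(a) gives $(*)$ exactly as printed.

Apart from this necessary correction, Theorem 1 contains Theorems 3, 5 and 6 of [1]. Its proof occupies Sections 2–4. Section 5 derives the half-sampling theorem of [1], which needs no correction. Section 6 proves Proposition 2.

### The simplification, and credit

We split the tree into noise and bias *before* projecting. The projection of the noise is then an exact product $g(X)\varepsilon$. The projection of the bias is negligible by Bessel's inequality. This removes the truncation, the separate treatment of the halves and the cancellation. The normalized summands are uniformly small, so no Lyapunov estimate is needed. One concentration bound supplies both geometric facts about the leaf.

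Several ingredients are known. Projection goes back to Hoeffding [9] and Efron and Stein [10], and the noise–bias split is standard for local averages. The product $g(X)\varepsilon$ occurs inside the variance bounds of [1, 3], and [6] has a covariance formula of the same type. The hyperbolic cross in Section 4 is the potential-nearest-neighbour idea of Lin and Jeon [11]. Counting cuts to bound the diameter follows [12, 3], and approximating by finitely many boxes follows [13]. A bias exponent depending on $f_-/f_+$ appears in [14].

## 2. Two classical facts

**Fact A.** *Let $F(Z_1,\dots,Z_s)\in\mathcal H$ be symmetric and square integrable. Let $U_n$ be its average over the $s$-subsets of $n\ge s$ observations. Then*
$$
s\|F_1\|_2^2\le\|F\|_2^2,\qquad \Big\|U_n-\mathbb EF-\frac sn\sum_{i=1}^nF_1(Z_i)\Big\|_2\le\frac sn\|F\|_2 .
$$

*Proof.* Let $E_i$ integrate out $Z_i$. These are commuting orthogonal projections, so $F$ is the orthogonal sum over $J\subset\{1,\dots,s\}$ of the terms $\prod_{i\in J}(1-E_i)\prod_{i\notin J}E_i\,F$. The singleton terms are $F_1(Z_i)$, which gives the first inequality.

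By symmetry, the $\binom sr$ terms with $|J|=r$ are copies of one function of $r$ observations. In $U_n$ there are $\binom nr$ orthogonal copies, each with coefficient $\binom sr/\binom nr$. Averaging therefore multiplies the squared norm of level $r$ by $\binom sr/\binom nr\le(s/n)^r$. Sum over $r\ge2$. ∎

**Fact B.** *For each $n$, let $A_{n1},\dots,A_{nn}\in\mathcal H$ be independent and centred, with $\|A_{ni}\|\le\delta_n$ for constants $\delta_n\to0$. Suppose that $\sum_i\mathbb E\|A_{ni}\|^2\to1$ and that $\sum_i\mathbb E\langle A_{ni},h\rangle^2\to\langle\Sigma h,h\rangle$ for a dense set of $h$. Then $\sum_iA_{ni}\Rightarrow\mathcal N(0,\Sigma)$.*

*Proof.* The quadratic forms are uniformly bounded, so they converge for every $h$. Fix an orthonormal basis $(e_j)$. By Lindeberg's theorem and the Cramér–Wold device, the first $r$ coordinates of the sum have the required joint limit. The mean square of the remaining part tends to $1-\sum_{j\le r}\langle\Sigma e_j,e_j\rangle$. This tends to zero as $r\to\infty$, because $\operatorname{tr}\Sigma=1$. ∎

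## 3. The size of the leaf

**Lemma 3.** *There is an event $G$, determined by the estimation covariates, with $\mathbb P(G)\ge1-1/s$, on which*

- **(G1)** *$|L|\le C(\log s)/s$;*
- **(G2)** *$mP(R)=(1+o(1))N(R)$, uniformly over boxes $R$ with $N(R)\ge\log^2s$.*

*Proof.* For a fixed box, $N=N(R)$ is binomial with mean $\lambda=mP(R)$. If $|\sqrt N-\sqrt\lambda|\ge t$, then $|N-\lambda|\ge y:=t\max(t,\sqrt\lambda)$. By Bernstein's inequality this has probability at most
$$2\exp\Big(-\frac{y^2}{2\lambda+2y/3}\Big)\le2e^{-t^2/3}.$$
Take $t=C\sqrt{\log s}$ and a union bound over the at most $(m+1)^{2p}$ closed boxes with corners in $m^{-1}\mathbb Z^p$. Every box lies between two such boxes, the inner one possibly empty, whose values of $mP$ differ by at most a constant. Hence, with probability at least $1-1/s$,
$$\big|\sqrt{N(R)}-\sqrt{mP(R)}\big|\le C\sqrt{\log s}\qquad\text{for all boxes }R.$$
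This gives (G2). It gives (G1) because $N(L)<2\kappa$ and $f\ge f_-$. ∎

**Lemma 4.** *The diameter $D$ of $L$ satisfies $\mathbb ED\le s^{-\gamma+o(1)}$.*

*Proof.* Let $R_0\supset R_1\supset\cdots$ be the cells containing $x$. Let $t$ be the largest integer with $m\alpha^t\ge\log^2s$, so that $t\sim\log s/\log(1/\alpha)$. By (F4), the first $t$ cuts exist, and both pieces of each have at least $\log^2s$ estimation points.

On $G$, each of these cuts therefore discards at least a fraction $\alpha-o(1)$ of the cell's $P$-mass. By (D1), it removes at least a fraction $\alpha f_-/f_+-o(1)$ of the side being cut.

Fix $0<\theta<\alpha\rho$. There is a constant $\ell$ such that, on $G$, this fraction is at least $\theta$ once every coordinate has been cut $\ell$ times. For non-regular $x$ this is immediate. For regular $x$, the preceding paragraph shows that a large $\ell$ makes the cell's diameter as small as we wish. Then $|R_{i+1}|/|R_i|$ is as close as we wish to $P(R_{i+1})/P(R_i)\le1-\alpha+o(1)$.

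Let $\tau$ be the first time at which every coordinate has been cut $\ell$ times, capped at $t$. Let $\nu_j(a,b)$ count the cuts along coordinate $j$ among cuts $a+1,\dots,b$. We have shown that
$$D\le\sum_{j=1}^p(1-\theta)^{\nu_j(\tau,t)}\quad\text{on }G.$$
Iterating (F2) gives, for $0<\lambda<1$ and $a\le b\le t$,
$$
\mathbb E\big[(1-\lambda)^{\nu_j(a,b)}\,\big|\,\text{first $a$ directions}\big]\le e^{-q\lambda(b-a)} .
$$
With $\lambda=1/2$, Markov's inequality yields $\mathbb P(\tau>a)\le p2^\ell e^{-qa/2}$. The event $\{\tau=a\}$ is determined by the first $a$ directions. Taking $\lambda=\theta<1/2$, we get
$$
\mathbb ED\le\frac{\sqrt p}{s}+C\sum_{a=0}^te^{-qa/2}e^{-q\theta(t-a)}\le\frac{\sqrt p}{s}+Ce^{-q\theta t}.
$$
Since $\theta<\alpha\rho$ was arbitrary and $\gamma<1$, the lemma follows. ∎

## 4. Proof of Theorem 1

By (F3), shuffling the input at random does not change $T$. We include such a shuffle in $\omega$, so that the pairs $(w_i,Z_i)$ are exchangeable. Put
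$$
\varepsilon_i=\xi_i-\mu(X_i),\qquad g(u)=\mathbb E[w_1\mid X_1=u]\in[0,1],\qquad v=\mathbb E\,g(X)^2 .
$$
For bounded measurable $\varphi$, exchangeability gives
$$
s\,\mathbb E[g(X)\varphi(X)]=\mathbb E\sum_{i=1}^sw_i\varphi(X_i). \tag{1}
$$

**Step 1: the size of $v$.** Taking $\varphi=1$ gives $v\le\mathbb Eg(X)=1/s$.

On $G$, the leaf is a box containing $x$ of volume at most $\delta=C(\log s)/s$. It therefore lies in the deterministic hyperbolic cross
$$\Gamma=\Big\{u\in[0,1]^p:\prod_j|u_j-x_j|\le\delta\Big\}.$$
The set $\{u\in[0,1]^p:\prod_j u_j\le\delta\}$ has volume $\delta\sum_{i=0}^{p-1}\log^i(1/\delta)/i!$. Using this in each orthant at $x$ gives $P(\Gamma)\le C(\log^ps)/s$. By (1) and Cauchy–Schwarz,
$$\tfrac12\le\mathbb P(G)\le s\,\mathbb E[g(X)\mathbf 1_\Gamma(X)]\le s\sqrt{vP(\Gamma)} .$$
Together with Lemma 4 and $\beta<1$, this shows that
$$
\frac{c}{s\log^ps}\le v\le\frac1s,\qquad \frac{\mathbb ED}{s}=o(v),\qquad nv\to\infty. \tag{2}
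$$

**Step 2: the projection.** Since the weights sum to one,
$$
T=\mu(x)+\mathbb E_\omega\sum_iw_i\varepsilon_i+B,\qquad B=\mathbb E_\omega\sum_iw_i\big(\mu(X_i)-\mu(x)\big).
$$
The weight $w_i$ does not depend on $Y_i$. If $i\in I$ this is honesty, and if $i\notin I$ then $w_i=0$. Also, $\varepsilon_i$ has mean zero given $\omega$, $X_i$ and all the other observations. Hence
$$\mathbb E[w_1\varepsilon_1\mid Z_1]=g(X_1)\varepsilon_1,\qquad\mathbb E[w_i\varepsilon_i\mid Z_1]=0\quad(i\ne1).$$
It follows that
$$
T_1(Z_1)=g(X_1)\varepsilon_1+B_1(Z_1),\qquad \mathbb E\hat\mu_n-\mu(x)=\mathbb EB. \tag{3}
$$
Because $\mu$ is Lipschitz, $\|B\|\le C\,\mathbb E_\omega D$. Since $D\le\sqrt p$, Fact A and (2) give
$$
\|B_1\|_2^2\le\frac{\|B\|_2^2}{s}\le\frac{C\,\mathbb ED}{s}=o(v). \tag{4}
$$

**Step 3: the covariance.** For Lipschitz $\varphi$, the inequality $g^2\le g$ together with (1) and (2) gives
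$$
\big|\mathbb E[g(X)^2\varphi(X)]-v\varphi(x)\big|\le C\,\mathbb E\big[g(X)|X-x|\big]\le\frac{C\,\mathbb ED}{s}=o(v).
$$
Apply this to $V$ and to $V_h$:
$$
\frac{\mathbb E\|g(X_1)\varepsilon_1\|^2}{v}\to V(x),\qquad\frac{\mathbb E\langle g(X_1)\varepsilon_1,h\rangle^2}{v}\to V_h(x). \tag{5}
$$
By (3) and (4), the same limits hold for $T_1$. This proves the variance ratio in (a). It also gives $\sigma_n^2\sim s^2vV(x)/n$, so (2) proves the bounds on $\sigma_n^2$.

**Step 4: the limit.** Put
$$
A_{ni}=\frac{s}{n\sigma_n}\,g(X_i)\varepsilon_i,\qquad\text{where}\quad\frac{s}{n\sigma_n}\sim\frac1{\sqrt{nvV(x)}}\to0 .
$$
The $A_{ni}$ are independent and centred, and $\|A_{ni}\|\le\delta_n:=C/\sqrt{nv}\to0$. By (5) and Fact B, $\sum_iA_{ni}\Rightarrow\mathcal N(0,\Sigma)$.

Since $T$ is bounded and $s/(n\sigma_n)\to0$, Fact A gives the linear expansion in (a). With (3) and (4) it also gives
$$
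\Big\|\frac{\hat\mu_n-\mathbb E\hat\mu_n}{\sigma_n}-\sum_iA_{ni}\Big\|_2\le\frac{s}{n\sigma_n}\big(C+\sqrt n\,\|B_1\|_2\big)\to0. \tag{6}
$$
This proves (a).

**Step 5: the bias.** By (3) and Lemma 4,
$$\|\mathbb E\hat\mu_n-\mu(x)\|\le C\,\mathbb ED\le n^{-\beta\gamma+o(1)},\qquad\text{while}\quad\sigma_n=n^{-(1-\beta)/2+o(1)} .$$
The ratio tends to zero when $\beta(1+2\gamma)>1$. At a regular point (F5) implies this inequality, because $\log(1/(1-\alpha))\le\alpha/(1-\alpha)<2\alpha$. This proves (b). ∎

## 5. Half-sampling

Let $\eta_1,\dots,\eta_n$ be independent fair signs, independent of the data. Let $\hat\mu_n^{\mathcal S}$ be the forest built from $\mathcal S=\{i:\eta_i=1\}$, with the same $s$, and set it to zero if $|\mathcal S|<s$. This is the version in [1] of the half-sampling scheme of [15]. Put $\zeta_n=(\hat\mu_n^{\mathcal S}-\hat\mu_n)/\sigma_n$, and let $\mathbb E^*$ denote expectation given the data.

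**Theorem 5.** *Under the hypotheses of Theorem 1(a), at every $x$, the bounded Lipschitz distance between $\mathcal N(0,\Sigma)$ and the conditional law of $\zeta_n$ tends to zero in probability. Also, in probability,*
$$\mathbb E^*\|\zeta_n\|^2\to1,\qquad\mathbb E^*\langle\zeta_n,h\rangle^2\to\langle\Sigma h,h\rangle\quad(h\in\mathcal H).$$

This contains Theorem 7 and Corollary 9 of [1], and their Corollary 8 by polarization.

*Proof.* We first show that
$$
\Big\|\zeta_n-\sum_i\eta_iA_{ni}\Big\|_2\to0. \tag{7}
$$
Let $M=|\mathcal S|$. The event $M<n/4$ can be ignored: it has probability at most $e^{-n/8}$, and both terms in (7) are $O(n)$.

Given $\mathcal S$ with $M\ge n/4$, apply Fact A and (3) to these $M$ observations. This gives
$$\frac{\hat\mu_n^{\mathcal S}-\mathbb E\hat\mu_n}{\sigma_n}=\frac nM\sum_{i\in\mathcal S}A_{ni}+\text{error},$$
where the $L^2$ norm of the error is at most four times the bound in (6). Replacing $n/M$ by $2$ adds at most $C|n/M-2|$, which is bounded on $\{M\ge n/4\}$ and tends to zero in probability. Averaging over $\mathcal S$ and subtracting the expansion (6) proves (7).

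The conditional second moments of $\sum_i\eta_iA_{ni}$ are $\sum_i\|A_{ni}\|^2$ and $\sum_i\langle A_{ni},h\rangle^2$. Their means tend to $1$ and $\langle\Sigma h,h\rangle$, and their variances are $O(\delta_n^2)$. So they converge in probability.

Every subsequence therefore has a further subsequence along which, almost surely, these limits hold for a countable dense set of $h$ and the conditional mean square of the difference in (7) tends to zero. For such data, Fact B applies to $(\eta_iA_{ni})$, and the moment limits extend to all $h$. The bounded Lipschitz distance metrizes weak convergence, so all the assertions hold almost surely along the further subsequence. Hence they hold in probability. ∎

## 6. Proof of Proposition 2

We use a median forest and a density that is large on a cusp at $x=(0,0)$.

**The forest.** Choose each direction by a fair coin, independently of the data. Split a cell with $N\ge2\kappa$ estimation points into children with $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$ points. Then (F1)–(F4) hold with $q=1/2$ and $\alpha=1/5$, and the depth is at most $\log_2s$.

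**The response.** Given $X=u$, let $Y$ have the mixture law $(1-u_1)\mathcal N(0,1)+u_1\mathcal N(1,1)$, and let $k$ be the Gaussian kernel. All conditional expectations are affine in $u_1$, so the Lipschitz assumptions hold. A nonzero $h\in\mathcal H$ is continuous and vanishes at infinity, so it is nonconstant and $V_h>0$. Thus (D2)–(D7) of [1] hold.

Moreover $\mu(u)-\mu(x)=u_1h_0$ with $h_0\ne0$. By (3),
$$
\|\mathbb E\hat\mu_n-\mu(x)\|=\|h_0\|\;\mathbb E\sum_iw_iX_{i1}. \tag{8}
$$

**The density.** Choose positive integers $K$ and $r$ with $3/K<(1-\beta)/2$ and $1-2^{-r}\ge2^{-1/K}$. Put
$$
\Lambda=3^{2rK},\qquad\lambda=\frac1{3(K+1)\Lambda},\qquad f(u)\propto\lambda+\mathbf 1\{u_2\le u_1^K\}.
$$
This density satisfies (D1).

**The cells.** Extend the coin flips on the path to $x$ to an infinite sequence, and divide it into blocks of length $r$. Let $Q$ be the event that each of the first $\lceil\log_2s\rceil$ blocks contains direction 2. Then $Q$ is independent of the data and $\mathbb P(Q)\ge\frac12s^{-1/K}$. On $Q$, every run of cuts in direction 1 has length less than $2r$.

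Up to boundaries, the cells containing $x$ are $R_i=[0,a_i]\times[0,b_i]$. Let $R_t$ be the last one with at least $\log^2s$ estimation points. On $G$, property (G2) gives
$$\tfrac13\le P(R_{i+1})/P(R_i)\le\tfrac23\qquad(i<t).$$
Put $z_i=b_i/a_i^K$, so that $z_0=1$. On $G$ and for $i<t$, two rules hold.

- *A cut in direction 1 gives $z_{i+1}\le3^Kz_i$.* The density is nondecreasing in $u_1$, so $a_{i+1}/a_i\ge P(R_{i+1})/P(R_i)\ge1/3$.

- *If $z_i\le\Lambda$, a cut in direction 2 gives $z_{i+1}\le1$.* Otherwise both cells contain the whole cusp above $[0,a_i]$, which has area $a_i^{K+1}/(K+1)$. This gives the contradiction
$$\frac{P(R_{i+1})}{P(R_i)}\ge\frac1{1+(K+1)\lambda z_i}\ge\frac34 .$$

By induction, on $Q\cap G$ we have $z_i\le\Lambda$ for all $i\le t$, so $a_t\ge(b_t/\Lambda)^{1/K}$. Since $N(R_t)\le3\log^2s$, (G2) also gives $a_tb_t\le C(\log^2s)/s$. Hence $b_t^{1+1/K}\le C(\log^2s)/s$, and so $b_t\le s^{-1+1/K}$ for large $s$.

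**The bias.** Let $G'$ be the event that none of the $s$ covariates lies in
$$[0,s^{-2/K}]\times[0,s^{-1+1/K}].$$
Then $\mathbb P(G')\ge1-Cs^{-1/K}$. On $Q\cap G\cap G'$, every sample point in $L\subset R_t$ has first coordinate greater than $s^{-2/K}$. Since $Q$ is independent of $G\cap G'$, (8) gives
$$\|\mathbb E\hat\mu_n-\mu(x)\|\ge cs^{-3/K}\ge cn^{-3/K}.$$
By Theorem 1(a), $\sigma_n\le Cn^{-(1-\beta)/2}$ and $\hat\mu_n-\mathbb E\hat\mu_n=O_{\mathbb P}(\sigma_n)$. As $3/K<(1-\beta)/2$, it follows that $\|\hat\mu_n-\mu(x)\|/\sigma_n\to\infty$ in probability. ∎

## References

1. J. Näf, C. Emmenegger, P. Bühlmann, N. Meinshausen. Confidence and uncertainty assessment for distributional random forests. *J. Mach. Learn. Res.* 24 (2023). arXiv:2302.05761.
2. D. Ćevid, L. Michel, J. Näf, P. Bühlmann, N. Meinshausen. Distributional random forests: heterogeneity adjustment and multivariate distributional regression. *J. Mach. Learn. Res.* 23 (2022).
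3. S. Wager, S. Athey. Estimation and inference of heterogeneous treatment effects using random forests. *J. Amer. Statist. Assoc.* 113 (2018), 1228–1242.
4. J. Näf, J. Park, H. Susmann. Causal-DRF: conditional kernel treatment effect estimation using distributional random forest. *AISTATS* (2026). arXiv:2411.08778.
5. W. Peng, T. Coleman, L. Mentch. Rates of convergence for random forests via generalized U-statistics. *Electron. J. Stat.* 16 (2022), 232–292.
6. R. Masini, M. Medeiros. Balancing flexibility and interpretability: a conditional linear model estimation via random forest. arXiv:2502.13438.
7. P. Kundu, A. R. Linero. Conditional distribution estimation for functional responses with random forests. arXiv:2608.08247.
8. B. Jessen, J. Marcinkiewicz, A. Zygmund. Note on the differentiability of multiple integrals. *Fund. Math.* 25 (1935), 217–234.
9. W. Hoeffding. A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* 19 (1948), 293–325.
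10. B. Efron, C. Stein. The jackknife estimate of variance. *Ann. Statist.* 9 (1981), 586–596.
11. Y. Lin, Y. Jeon. Random forests and adaptive nearest neighbors. *J. Amer. Statist. Assoc.* 101 (2006), 578–590.
12. N. Meinshausen. Quantile regression forests. *J. Mach. Learn. Res.* 7 (2006), 983–999.
13. S. Wager, G. Walther. Adaptive concentration of regression trees, with application to random forests. arXiv:1503.06388.
14. J. Bettinger, F. Portier, A. Saumard. Revisiting local regression: shape regularity, uniform rates, and the limits of random splits. arXiv:2606.28641.
15. S. Athey, J. Tibshirani, S. Wager. Generalized random forests. *Ann. Statist.* 47 (2019), 1148–1178.
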